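\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{\bf Exact Randomization Inference for Survival\\ When Treatment Affects Censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact randomization tests for censored outcomes, and the sensitivity analyses built on them, assume that treatment does not change when anyone is censored. We remove this assumption. Dropout may depend, through unknown hazards, on treatment and on a finite-state history that treatment itself affects. We construct new censoring times that are exactly independent of the assignment and from which a complete censored data set can be computed. Every randomization test, in every design, and every sensitivity analysis under Rosenbaum's model is then valid in finite samples. The added censoring is asymptotically the least possible, and it vanishes when the original hazards agree. For matched pairs we obtain exact time-specific tests with the design sensitivity of uncensored data. We also show that averaging over the construction recovers the discarded information: the resulting e-value is asymptotically the likelihood ratio of the full-data Kaplan--Meier difference. A second construction gives exact paired inference, with the same kind of efficiency, when censoring is arbitrarily informative and treatment also adds to its hazard.
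\end{abstract}

\section{Introduction}

\subsection{Motivating Example}

Lee and Lee (2024) studied social engagement and mortality in 1,474 matched pairs from the Korean Longitudinal Study of Aging. They wanted to know how long a benefit lasts, and how much hidden bias would explain it away. Their tests treat each person's censoring time as a constant that is the same under treatment and control. This assumption, which we call \emph{invariant censoring}, is what fixes the censored outcomes under the null hypothesis and makes a randomization test exact.

In a panel survey the assumption is hard to defend. Socially engaged people may well be more willing to keep answering interviewers, and their willingness may change with their later health. The same difficulty arises in trials where side effects cause withdrawal. If treatment affects censoring, the observed outcomes depend on the assignment even when survival does not, and the argument for exactness fails.

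The assumption also limits what can be asked. To test that treatment lengthens life by a stated amount, one removes that amount from the treated times. This shifts their censoring times too, so the adjusted data violate invariance even if the original data satisfy it. A confidence set for the size or duration of an effect therefore needs a test that allows censoring to depend on treatment.

\subsection{Our Contribution}

Rosenbaum (2002) gives the randomization and sensitivity theory for censored outcomes under invariant censoring, including the paired test of O'Brien and Fleming (1987). Unequal censoring has been handled only for particular designs and statistics, or only approximately. Jennrich (1984) used artificial censoring to get exact rank tests for independent samples. The studentized permutation tests of Neuhaus (1993) and the imputation tests of Heinze et al.\ (2003), Wang et al.\ (2010) and Loh et al.\ (2020) are not exact under unequal censoring. Closest to our work, Li and Small (2023) justified the logrank test with fixed survival times and treatment-dependent censoring, and D'Agostino McGowan et al.\ (2026) built confidence intervals on that result. Their martingale argument uses independent, identically distributed assignments within strata. It does not cover a general design or statistic, or biased assignment. When dropout depends on post-treatment measurements, the standard method is inverse probability weighting (Robins and Finkelstein, 2000), whose guarantees are asymptotic.

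Our main result, Theorem~\ref{thm:exact}, replaces the actual censoring by censoring that is exactly invariant. It places no restriction on the design, the statistic or the survival times, and it needs no smoothness of the dropout hazards. Theorem~\ref{thm:cost} shows that the replacement adds asymptotically as little censoring as possible. Theorem~\ref{thm:time} gives exact inference on the duration of an effect, with no loss of design sensitivity from censoring. Theorem~\ref{thm:evalue} removes the auxiliary randomness and restores the efficiency of the Kaplan--Meier estimator. Theorem~\ref{thm:informative} treats pairs under a model that contains both invariant censoring and the censoring model of Li and Small.

Several ingredients are classical. The exponential variables below come from a random time change (Aalen and Hoem, 1978; Sellke, 1983), applied to a randomized hazard estimate like those of Lo (1993) and Fay et al.\ (2013). Averaging e-values is discussed by Vovk and Wang (2021), and writing a $U$-statistic as an average over matchings goes back to Hoeffding (1963). The step that permits exact randomization inference is to learn the amount of new censoring from a thinned dropout process that is itself independent of the assignment.

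\section{Notation and Review}

\subsection{Notation: Randomization Inference for Censored Data}

There are $N$ units, $k=1,\dots,N$, with assignments $Z=(Z_1,\dots,Z_N)\in\{0,1\}^N$. Unit $k$ has potential survival times $s_{0k},s_{1k}\in(0,\infty]$ and actual survival time $S_k=s_{Z_kk}$. Follow-up ends at $\bar\tau<\infty$, and the censoring time is $C_k\in[0,\bar\tau]$. We observe $Y_k=\min(S_k,C_k)$ and $\Delta_k=\one(S_k\le C_k)$. Unit $k$ is a \emph{dropout} if $C_k<\min(S_k,\bar\tau)$. The set $\cF$ contains all covariates, measured or not, and all potential outcomes other than censoring. It is held fixed except in statements about power. The law of $Z$ given $\cF$ is arbitrary unless we say otherwise.

The hypothesis of no effect through time $\tau\le\bar\tau$ is
\[
H_0(\tau):\quad s_{0k}=s_{1k}\ \text{ whenever }\ \min(s_{0k},s_{1k})\le\tau .
\]
Apart from ties at $\tau$, this is the hypothesis of Lee and Lee (2024).

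A procedure is \emph{valid under invariant censoring} if, for every fixed $(c_1,\dots,c_N)$, it makes a false claim with probability at most $\alpha$ when given $Z$, the $c_k$, and the outcomes censored at $c_k$. The claim may be a rejection, a family of rejections or a confidence statement. Any Fisher randomization test of $H_0(\tau)$ based on the data through $\tau$ is an example.

\subsection{Sensitivity Analysis and Design Sensitivity}

In a paired study, $N=2I$ and pair $i$ consists of units $i1$ and $i2$, with $V_i=Z_{i1}-Z_{i2}=\pm1$. Under Rosenbaum's (2002) model with parameter $\Gamma\ge1$, the $V_i$ are independent given $\cF$ and
\begin{equation}\label{eq:gamma}
1/(1+\Gamma)\le\Pr(V_i=1\mid\cF)\le\Gamma/(1+\Gamma).
\end{equation}
A sensitivity analysis reports a $p$-value that is valid for every such law. Power is computed for independent, identically distributed (i.i.d.) pairs with an effect and with randomized assignment. The design sensitivity is the value $\tilde\Gamma$ such that power tends to one for $\Gamma<\tilde\Gamma$ and to zero for $\Gamma>\tilde\Gamma$ (Rosenbaum, 2004).

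\subsection{Two Models for Censoring}

In the first model, dropout is explained by what has been recorded. Unit $k$ has a state $X_k(t)$ in a finite set, observed for $t\le Y_k$. The state may include the arm, a baseline stratum and measurements taken after treatment. The path $X_k$ is determined by $(\cF,Z)$ and belongs to a known finite set $\cP$ of step functions.

\medskip\noindent\textbf{Model 1.} Each state $a$ has an unknown finite measure $\Lambda_a$ on $[0,\bar\tau)$. For $x\in\cP$, put $\Lambda^x(t)=\sum_a\Lambda_a\{u\le t:x(u)=a\}$. Given $(\cF,Z)$, the $C_k$ are independent and
\[
\Pr(C_k>t\mid\cF,Z)=\exp\{-\Lambda^{X_k}(t)\},\qquad t<\bar\tau .
\]

Atoms are allowed, so dropout may occur at survey waves. The choice $X_k\equiv Z_k$ gives independent censoring with a different law in each arm. With evolving states, $C_k$ and $S_k$ can be strongly dependent across units. In the second model, part of the dropout is unexplained.

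\medskip\noindent\textbf{Model 2.} $C_k=\min(c_k,D_k)$. The $c_k$ are arbitrary constants in $\cF$. Given $(\cF,Z)$, the $D_k$ are independent, with an unknown law that depends only on $Z_k$. We do not observe which of the two caused a censoring.

\medskip
Taking $D_k=\infty$ gives invariant censoring, and taking $c_k=\bar\tau$ gives the model of Li and Small. In general, censoring may be arbitrarily informative and treatment acts additively on its hazard. A factorization of this kind appears in asymptotic studies of the logrank test (DiRienzo and Lagakos, 2001).

\section{Method}

\subsection{Making Censoring Invariant}\label{sec:algorithm}

Assume Model 1. Before seeing the outcomes, choose an integer $1\le m\le N$ and numbers $\varepsilon\in(0,1/2]$ and $\eta\in(0,1)$. Put $L=\log(|\cP|/\eta)$. \emph{Re-censoring} has four steps.

\begin{enumerate}
\item List the dropouts in time order, breaking ties at random. Let the $r$th occur at time $t_r$ in state $a_r$. Let $\cR_r$ be the set of units in state $a_r$ at $t_r$ that have $S_k>t_r$ and do not appear earlier in the list. Put $n_r=|\cR_r|$. Independently draw standard exponential variables $\xi_r$ and $\zeta_k$, and Bernoulli variables $B_r$ with mean $\min(1,m/n_r)$.
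\item For each unit, compute
\begin{equation}\label{eq:U}
U_k=\sum_{r:\,k\in\cR_r}\frac{\xi_r}{n_r}+\zeta_k\,\one(k\text{ is not a dropout}).
\end{equation}
\item For $x\in\cP$, let $A^x(t)$ and $K^x(t)$ be the sums of $\xi_r/n_r$ and of $B_r$, respectively, over the $r$ with $t_r\le t$ and $a_r=x(t_r)$. Define
\begin{equation}\label{eq:envelope}
\Lambda^\dagger(t)=\frac{L-\log(1-\varepsilon)\max_{x\in\cP}K^x(t)}{m\varepsilon}.
\end{equation}
\item Give unit $k$ the new censoring time $C_k^\dagger=\inf\{t<\bar\tau:\Lambda^\dagger(t)\ge U_k\}$, with $C_k^\dagger=\bar\tau$ if there is no such $t$.
\end{enumerate}

Let $\cN$ be the event that, for all $t<\bar\tau$ and $x\in\cP$, at least $m$ units have $X_k(t)=x(t)$ and $Y_k>t$. Re-censoring \emph{succeeds} on the observable event
\[
\cS=\cN\cap\{A^x(t)\le\Lambda^\dagger(t)\text{ for all }x\in\cP,\ t<\bar\tau\}.
\]
On $\cS$, every dropout has $U_k\le A^{X_k}(C_k)\le\Lambda^\dagger(C_k)$ and hence $C_k^\dagger\le C_k$. So $\min(S_k,C_k^\dagger)$ and $\one(S_k\le C_k^\dagger)$ can be computed for every unit. We apply the chosen procedure to these outcomes. Off $\cS$ we make no claim; for a test, we report $p=1$.

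\begin{theorem}\label{thm:exact}
Under Model 1, for any survival times and any law of $Z$, there are a random function $\tilde\Lambda$ and random times $\tilde C_1,\dots,\tilde C_N$, on an extension of the probability space, with the following properties.
\begin{enumerate}
\item[(a)] They are jointly independent of $(\cF,Z)$. Given $\tilde\Lambda$, the $\tilde C_k$ are i.i.d.\ with $\Pr(\tilde C_k>t\mid\tilde\Lambda)=e^{-\tilde\Lambda(t)}$ for $t<\bar\tau$.
\item[(b)] On $\cN$, we have $\Lambda^\dagger=\tilde\Lambda$ and $C_k^\dagger=\tilde C_k$ for all $k$.
\end{enumerate}
Consequently, every procedure that is valid under invariant censoring has error probability at most $\alpha$ when applied after re-censoring.
\end{theorem}

No correction to $\alpha$ is needed, whatever the choice of $m$, $\varepsilon$ and $\eta$. The theorem covers paired, clustered and rerandomized experiments. It covers sensitivity analyses under \eqref{eq:gamma} at the same $\Gamma$. In particular, it applies to the time-specific, maximum and closed tests of Lee and Lee (2024), when these are referred to their exact distributions. No null hypothesis is used in the construction.

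Two facts drive the proof. First, the $U_k$ are exactly i.i.d.\ exponential, although they are built from an estimated hazard. Second, the full dropout process depends on $Z$ through the sizes of the risk sets, but the thinned process always runs as if exactly $m$ units were at risk. So \eqref{eq:envelope} adapts to the unknown hazards without carrying information about $Z$.

The theorem has two further uses. Invariant informative censoring can be included when its cause is recorded, by letting $S_k$ be the time of death or of such censoring. Also, leaving the baseline treatment can be counted as dropout, with $s_{zk}$ denoting survival under sustained treatment $z$. Model 1 is then a sequential ignorability assumption, and the theorem gives exact per-protocol tests.

\subsection{The Cost of Re-censoring}\label{sec:cost}

Write $\Lambda^*(t)=\max_{x\in\cP}\Lambda^x(t)$. For a given test and alternative, let $\beta(\Lambda)$ be the power the test would have if the censoring times were i.i.d.\ with survival function $e^{-\Lambda}$ and independent of $(\cF,Z)$.

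\begin{theorem}\label{thm:cost}
Under Model 1 the following hold.
\begin{enumerate}
\item[(a)] On $\cN$, the conditional probability of $\cS$ given the observed data is at least $1-\eta$.
\item[(b)] With probability at least $1-2\eta$,
\[
\Lambda^*(t)\le\tilde\Lambda(t)\le(1+4\varepsilon)\Lambda^*(t)+\frac{4L}{m\varepsilon}\qquad\text{for all }t<\bar\tau .
\]
\item[(c)] The power after re-censoring lies between $E\beta(\tilde\Lambda)-\eta-\Pr(\cN^c)$ and $E\beta(\tilde\Lambda)$.
\item[(d)] Suppose another rule produces a time $C_k'$ that is independent of $(\cF,Z)$ and satisfies $C_k'\le C_k$ whenever $k$ is a dropout, except on an event $\mathcal E$. If $t<\bar\tau$ and $\mathcal A=\{X_k=x,\ S_k>t\}$ has positive probability, then
\[
\Pr(C_k'>t)\le e^{-\Lambda^x(t)}+\Pr(\mathcal E\mid\mathcal A).
\]
\end{enumerate}
\end{theorem}

For large-sample statements we fix $\cP$ and the $\Lambda_a$, and assume that
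\begin{equation}\label{eq:regime}
\varepsilon\to0,\qquad\eta\to0,\qquad L/(m\varepsilon)\to0,\qquad\Pr(\cN)\to1 .
\end{equation}
Then $\Pr(\cS)\to1$ and $\Lambda^\dagger\to\Lambda^*$ uniformly, in probability. If a positive fraction of units remains under observation in every state, one may take $m$ proportional to $N$, $\eta=1/N$ and $\varepsilon=(L/m)^{1/2}$. The error in (b) is then of order $(\log N/N)^{1/2}$.

Part (d) shows that $\Lambda^*$ is the smallest possible limit, provided that every path is followed by some survivors. Part (c) shows that any test whose limiting power is continuous in the censoring law attains its power under $\Lambda^*$. If the dropout hazards are in fact equal, $\Lambda^*$ is the original cumulative hazard. Protection against treatment-dependent censoring is then asymptotically free.

\subsection{The Duration of an Effect}

The hypotheses $H_0(\tau)$ are nested. An effect confined to the first year makes $H_0(\tau)$ false for every later $\tau$, so a late rejection does not show that the effect has lasted. For that purpose we test
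\[
H_b(\tau):\quad\text{no unit has }s_{0k}\le\tau<s_{1k}.
\]
Its rejection means that the survival of some unit past $\tau$ depends on receiving treatment. The hypothesis permits arbitrary effects at other times.

Call a pair \emph{complete} if both new censoring times are at least $\tau$. Among complete pairs, let $n_+$ count those in which only the treated unit survives past $\tau$, and let $n_-$ count those in which only the control does. On $\cS$, put
\[
p_\tau=\Pr\{\mathrm{Binomial}(n_++n_-,\ \Gamma/(1+\Gamma))\ge n_+\}.
\]
This is Rosenbaum's bound for McNemar's test. Its validity for a one-sided null without censoring is a known type of result (Rosenbaum, 2002; Caughey et al., 2023). For i.i.d.\ pairs, let $\pi_+$ and $\pi_-$ be the probabilities of the two kinds of discordance in the \emph{uncensored} survival times.

\begin{theorem}\label{thm:time}
Under Model 1 and \eqref{eq:gamma}, $p_\tau$ is a valid $p$-value for $H_b(\tau)$ at every sample size. Under \eqref{eq:regime}, if $\pi_+>\pi_->0$, its design sensitivity is $\pi_+/\pi_-$, the same as without censoring.
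\end{theorem}

Apply Holm's procedure to $p_\tau$ over a fixed grid of times. The latest rejected time is then a lower confidence limit for the last time at which survival depends on treatment in this way.

The design sensitivity is at least that of the pseudo-observation test. Lee and Lee (2024, Theorem 3) obtain $\{E|d|+E(dV)\}/\{E|d|-E(dV)\}$, where $d$ is the within-pair difference of limiting pseudo-observations. Under independent censoring with a common law, a limiting pseudo-observation has conditional mean $\one(S>\tau)$ given $S$ (Graw et al., 2009). Hence $E(dV)=\pi_+-\pi_-$, and $E|d|\ge\pi_++\pi_-$ by Jensen's inequality. Their ratio is therefore at most $\pi_+/\pi_-$.

Theorem~\ref{thm:exact} also gives confidence sets for a whole effect curve. Let $X_k\equiv Z_k$, and consider the hypothesis $s_{1k}=g(s_{0k})$ for an increasing bijection $g$ of $[0,\infty]$. Apply $g^{-1}$ to the treated times and end follow-up at $\min\{\bar\tau,g^{-1}(\bar\tau)\}$. The adjusted data satisfy Model 1 and Fisher's null, so re-censoring gives a valid $p$-value $p_g$. The set $\{g:p_g>\alpha\}$ has coverage at least $1-\alpha$. For example, one may take
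\[
g^{-1}(t)=\int_0^t\exp\{-\theta\,\one(t_0\le u\le t_1)\}\,du,
\]
a time-acceleration model in the style of Robins and Tsiatis (1991). This gives a joint confidence set for the onset $t_0$, the end $t_1$ and the size $\theta$ of the effect.

\subsection{Recovering the Discarded Information}

Re-censoring is random, and it discards data when the hazards differ. Averaging addresses both drawbacks. An \emph{e-value} is a nonnegative statistic with null expectation at most one. Its reciprocal is a valid $p$-value, and an average of e-values is an e-value.

Let $X_k\equiv Z_k$, end follow-up at $\tau=\bar\tau$, and suppose that the law $\pi$ of $Z$ is known. With $I=N/2$ and a fixed real $\lambda$, define on $\cS$
\[
\psi_k=e^{\Lambda^\dagger(\tau-)}\one(S_k>\tau,\ C_k^\dagger=\tau),\qquad
T(z)=I^{-1/2}\sum_k(2z_k-1)\psi_k,\qquad
e_\lambda=\frac{e^{\lambda T(Z)}}{\sum_z\pi(z)e^{\lambda T(z)}} .
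\]
Set $e_\lambda=0$ off $\cS$. Let $\bar e_\lambda$ be the expectation of $e_\lambda$ over the auxiliary randomness, given the observed data. Let $\hat S_z$ be the Kaplan--Meier estimator from the \emph{original} data in arm $z$, and put $W=\sqrt I\{\hat S_1(\tau)-\hat S_0(\tau)\}$.

\begin{theorem}\label{thm:evalue}
Under Model 1, $\bar e_\lambda$ is an e-value for $H_0(\tau)$ in every design. Suppose further that the study consists of i.i.d.\ randomized pairs, $H_0(\tau)$ holds, $\Pr(S>\tau)>0$, the measures $\Lambda_0,\Lambda_1$ have no atoms, and \eqref{eq:regime} holds. Then $W$ converges in law to $N(0,\sigma^2)$ for some $\sigma^2$, and
\begin{equation}\label{eq:LR}
\bar e_\lambda=\exp(\lambda W-\lambda^2\sigma^2/2)+o_P(1).
\end{equation}
Relation \eqref{eq:LR} also holds under all contiguous alternatives.
\end{theorem}

The right side of \eqref{eq:LR} is the likelihood ratio of $N(\lambda\sigma^2,\sigma^2)$ to $N(0,\sigma^2)$ at $W$. It is the e-value one would use if the Kaplan--Meier difference were exactly normal and its variance, including the within-pair covariance, were known. Nothing of the added censoring remains in the limit. An average over finitely many runs of the algorithm is also a valid e-value.

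\subsection{Informative Censoring That Treatment Also Affects}

Under Model 2 the dropouts are not random draws from their risk sets, so a different construction is needed. We use pairs, with $I$ even. Write $l\prec k$ if $l$ is seen to die and $k$ is known to outlive it, that is, if $S_l<S_k$ and $S_l\le\min(C_k,C_l)$. Fix a bounded measurable weight function $w$ that vanishes after $\tau$. For a treated unit $k$ and a control $l$, let
\[
h(k,l)=w(Y_l)\one(l\prec k)-w(Y_k)\one(k\prec l).
\]
For two pairs $i\ne j$, compare the treated unit of each with the control of the other, and let $h_{ij}$ be the sum of these two values of $h$. Then $|h_{ij}|\le b=2\sup|w|$.

Draw a perfect matching $M$ of the $I$ pairs uniformly at random. For $|\lambda|b\le\sqrt I$, define
\[
f_M=\prod_{\{i,j\}\in M}(1+\lambda h_{ij}/\sqrt I),
\]
and let $\bar f$ be the average of $f_M$ over all $M$. With $R_z(t)$ the number at risk and $N_z(t)$ the number of observed deaths by time $t$ in arm $z$, put
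\[
W_w=I^{-3/2}\int w\,(R_1\,dN_0-R_0\,dN_1).
\]
This is a weighted logrank statistic that uses all of the data.

\begin{theorem}\label{thm:informative}
Assume Model 2 and $H_0(\tau)$.
\begin{enumerate}
\item[(a)] Given $M$ and $\{|h_{ij}|:\{i,j\}\in M\}$, the signs of the nonzero $h_{ij}$ with $\{i,j\}\in M$ are independent. They are fair under randomization, and have odds in $[\Gamma^{-2},\Gamma^2]$ under \eqref{eq:gamma}. In particular, under randomization, any sign-change test of these $h_{ij}$ is exact and $E\bar f=1$.
\item[(b)] If the pairs, including their $c_k$, are i.i.d.\ and randomized, then $W_w$ converges in law to $N(0,\sigma_w^2)$ for some $\sigma_w^2$, and
\[
\bar f=\exp(\lambda W_w-\lambda^2\sigma_w^2/2)+o_P(1).
\]
The last relation also holds under all contiguous alternatives.
\end{enumerate}
\end{theorem}

The analyst therefore need not decide whether censoring is invariant or noninformative. The same exact test is valid if either is true, and also if the two kinds are mixed and cannot be told apart.

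\section{Numerical Illustration}

The numbers here come from formulas; we report no simulations or data analysis. Take two arms, $m=1000$, $\varepsilon=0.2$ and $\eta=0.01$. Then \eqref{eq:envelope} is approximately $0.026+1.12\max_xK^x(t)/m$. About $2.6\%$ of units are censored at the start, and the larger estimated cumulative hazard is raised by about $12\%$. Provided that 1000 units remain under observation in each arm, the construction succeeds with probability at least $0.99$. These margins vanish under \eqref{eq:regime}.

The loss that remains in large samples comes from the difference between the hazards. Suppose that pair members have independent standard exponential survival times, that dropout has constant rate $\rho_z$ in arm $z$, and that $\tau=1$. The asymptotic variance of the Kaplan--Meier estimator in an arm with rate $\rho$ is proportional to $q(\rho)=(e^{1+\rho}-1)/(1+\rho)$. For $\rho_0\le\rho_1$, the Kaplan--Meier difference after one re-censoring has relative efficiency $\{q(\rho_0)+q(\rho_1)\}/\{2q(\rho_1)\}$, shown in Table~\ref{tab:eff}. The averaged e-value of Theorem~\ref{thm:evalue} does not incur this loss.

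\begin{table}[h]
\centering
\caption{Asymptotic efficiency of the Kaplan--Meier difference after one re-censoring}
\label{tab:eff}
\begin{tabular}{lccccc}
\toprule
$(\rho_0,\rho_1)$ & $(0.5,0.5)$ & $(0.25,0.5)$ & $(0,0.5)$ & $(0.5,1)$ & $(0,1)$\\
\midrule
Efficiency & 1.00 & 0.93 & 0.87 & 0.86 & 0.77\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

Exact randomization inference does not require that treatment leave censoring unchanged. When a finite-state history explains dropout, invariant censoring can be constructed from the data, and existing tests and sensitivity analyses apply without modification. In pairs, exact inference remains possible when dropout is also informative, provided that treatment acts additively on its hazard.

Three questions remain. First, Model 1 needs finitely many states, each with a substantial risk set, and it does not cover continuous markers. Second, our efficiency results concern e-values in randomized pairs. At a fixed level, the test that rejects when an e-value exceeds $1/\alpha$ is more conservative than the normal test. We have not shown that an exact test can match the normal test's local power in every design under unequal censoring. Third, under Model 2 our sensitivity bound uses $\Gamma^2$, and we do not know whether it can be improved.

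\appendix
\section{Technical Proofs}

\subsection{Proof of Theorem \ref{thm:exact}}

We generate the data and the auxiliary variables in the opposite order, starting from objects that are independent of $(\cF,Z)$.

We may assume that the $\Lambda_a$ have no atoms. Otherwise, replace each time $t$ at which there is an atom by an interval, with summable lengths. Place the interval after the deaths at $t$, freeze the states on it, and spread each atom uniformly over it. Collapsing these intervals recovers the original model. Tied dropouts in one state then appear in uniformly random order, as in Step 1. The order between different states affects nothing.

\emph{The construction.} Independently of $(\cF,Z)$, draw i.i.d.\ standard exponentials $\tilde U_1,\dots,\tilde U_N$. Also draw independent Poisson processes $\Pi_{a,\ell}$ with mean measure $\Lambda_a$, one for each state $a$ and each $\ell=1,\dots,N$. Give unit $k$ a balance, initially $\tilde U_k$, and visit the finitely many Poisson points in time order.

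At a point $t$ of $\Pi_{a,\ell}$, let $\cR$ be the set of units with $X_k(t)=a$ and $S_k>t$ that have not yet dropped out. Put $n=|\cR|$. If $\ell>n$, ignore the point. If $\ell\le n$, subtract the smallest balance in $\cR$ from every balance in $\cR$, and let the unit whose balance is now zero drop out at $t$. For the $r$th dropout, write the amount subtracted as $\xi_r/n_r$ and put $B_r=\one(\ell\le m)$. Let $\zeta_k$ be the final balance of a unit that never drops out.

\emph{It has the right law.} Condition on $(\cF,Z)$ and the Poisson points. We claim that after each point, given all earlier dropouts and subtracted amounts, the balances of the units that have not dropped out are i.i.d.\ standard exponential. This holds at the start. At the next accepted point, $\cR$ is determined by the past. The minimum of its $n$ balances is $\xi/n$ with $\xi$ standard exponential. The minimizing unit is uniform on $\cR$, and the $n-1$ excesses are i.i.d.\ standard exponential. These three objects are independent, and the balances outside $\cR$ are untouched. The claim follows by induction. The same induction shows that, given the Poisson points and the identities of all dropouts, the $\xi_r$ and $\zeta_k$ are i.i.d.\ standard exponential.

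Now condition only on $(\cF,Z)$. Accepted points in state $a$ arrive with intensity $n\,d\Lambda_a(t)$, and each removes a uniformly chosen member of $\cR$. So each living unit that has not dropped out does so with intensity $d\Lambda_{X_k(t)}(t)$. These are the intensities under Model 1, and they determine the law of the dropout history. The index $\ell$ of an accepted point is uniform on $\{1,\dots,n\}$ and has no influence on what follows. Given the dropout history, the $B_r$ are therefore independent Bernoulli variables with means $\min(1,m/n_r)$.

The observed data and the auxiliary variables thus have the same joint law with $(\cF,Z)$ as in Section~\ref{sec:algorithm}. We may suppose that they were generated by this construction.

\emph{Conclusion.} A unit's initial balance is the total subtracted from it plus its final balance. By \eqref{eq:U}, this says that $U_k=\tilde U_k$. Let
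\[
\tilde K^x(t)=\sum_a\sum_{\ell\le m}\Pi_{a,\ell}\{u\le t:x(u)=a\}.
\]
Define $\tilde\Lambda$ from the $\tilde K^x$ by \eqref{eq:envelope}, and define $\tilde C_k$ from $\tilde\Lambda$ and $\tilde U_k$ by Step 4. These are functions of the Poisson processes and the $\tilde U_k$ alone. The function $\tilde\Lambda$ is independent of the $\tilde U_k$, and $\tilde C_k>t$ exactly when $\tilde U_k>\tilde\Lambda(t)$. This proves (a).

On $\cN$, every point counted in some $\tilde K^x$ has $\ell\le m\le n$ and is accepted. Hence $K^x=\tilde K^x$ for all $x$, which proves (b).

Finally, a false claim after re-censoring requires $\cS$. By (b), it implies a false claim on the outcomes censored at $\tilde C_1,\dots,\tilde C_N$. By (a), conditioning on these times leaves the law of $Z$ given $\cF$ unchanged. The conditional probability of that false claim is therefore at most $\alpha$. \hfill$\square$

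\subsection{Proof of Theorem \ref{thm:cost}}

We use Ville's inequality: a nonnegative martingale that starts at one ever reaches $e^L$ with probability at most $e^{-L}=\eta/|\cP|$.

(a) Condition on the observed data and the order of ties, and suppose that $\cN$ holds. Then $n_r\ge m$ for all $r$, and
\[
E\bigl\{e^{m\varepsilon\xi_r/n_r}(1-\varepsilon)^{B_r}\bigr\}
=(1-m\varepsilon/n_r)^{-1}(1-m\varepsilon/n_r)=1 .
\]
So $\exp\{m\varepsilon A^x(t)+K^x(t)\log(1-\varepsilon)\}$ is a martingale for each $x$. With probability at least $1-\eta$, all $|\cP|$ of these martingales stay below $e^L$. This gives $A^x\le\Lambda^\dagger$ for all $x$.

(b) The process $\tilde K^x$ has independent Poisson increments and mean $m\Lambda^x$. Hence
\[
\exp\{m\varepsilon\Lambda^x+\tilde K^x\log(1-\varepsilon)\}
\quad\text{and}\quad
\exp\{\tilde K^x\log(1+\varepsilon)-m\varepsilon\Lambda^x\}
\]
are martingales with mean one. With probability at least $1-2\eta$, all $2|\cP|$ of them stay below $e^L$. The first family then gives $\Lambda^*\le\tilde\Lambda$. The second gives $\tilde\Lambda\le c\Lambda^*+(1+c)L/(m\varepsilon)$, where
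\[
c=\frac{-\log(1-\varepsilon)}{\log(1+\varepsilon)}\le\frac{1+\varepsilon}{1-\varepsilon}\le1+4\varepsilon\le3 .
\]

(c) By Theorem~\ref{thm:exact}(a), the test applied to the outcomes censored at the $\tilde C_k$ has power $E\beta(\tilde\Lambda)$. Our test agrees with it on $\cS$ and does not reject otherwise. Part (a) gives $\Pr(\cS^c)\le\eta+\Pr(\cN^c)$.

(d) On $\mathcal A$, if $C_k\le t$ then $k$ is a dropout. So on $\mathcal A$, the event $C_k'>t$ implies $C_k>t$ or $\mathcal E$. By independence and Model 1,
\[
\Pr(C_k'>t)=\Pr(C_k'>t\mid\mathcal A)\le e^{-\Lambda^x(t)}+\Pr(\mathcal E\mid\mathcal A).\qquad\square
\]

\subsection{Proof of Theorem \ref{thm:time}}

By Theorem~\ref{thm:exact}, it suffices to prove validity for fixed censoring times. The set of complete pairs is then fixed, and survival past $\tau$ is observed for both members of each.

Suppose that a complete pair contributes to $n_+$ under one assignment, say with $k$ treated and $l$ as control. Then $s_{1k}>\tau$ and $s_{0l}\le\tau$. Under $H_b(\tau)$ this forces $s_{0k}>\tau$ and $s_{1l}\le\tau$, so the pair contributes to $n_-$ under the other assignment. Let $J$ be the fixed number of such pairs, and let $\kappa=\Gamma/(1+\Gamma)$. By \eqref{eq:gamma}, $n_+$ is stochastically at most $\mathrm{Binomial}(J,\kappa)$. Also $n_++n_-\ge J$. Thus $p_\tau\ge\Pr\{\mathrm{Binomial}(J,\kappa)\ge n_+\}$, and the right side is a valid $p$-value.

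For the design sensitivity, $\Pr(\cS)\to1$, so we may use the $\tilde C_k$. Given $\tilde\Lambda$, pairs are complete independently of each other and of their outcomes, with probability $e^{-2\tilde\Lambda(\tau-)}$. By Theorem~\ref{thm:cost}(b), this tends to a positive constant. Hence $n_++n_-\to\infty$ and $n_+/(n_++n_-)\to\pi_+/(\pi_++\pi_-)$ in probability. So $p_\tau$ tends to zero if $\Gamma<\pi_+/\pi_-$, and to one if $\Gamma>\pi_+/\pi_-$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:evalue}}

Define $\tilde\psi_k$, $\tilde T$ and $\tilde e_\lambda$ by the same formulas, using $\tilde\Lambda$ and the $\tilde C_k$. Under $H_0(\tau)$, the $\tilde\psi_k$ are independent of $Z$ given $\cF$, so $E\tilde e_\lambda=1$. Since $e_\lambda=\one_{\cS}\tilde e_\lambda$, we get $E\bar e_\lambda\le1$.

For the limit, write $s=\Pr(S>\tau)$, $\gamma_z=\Lambda_z[0,\tau)$, $\gamma=\max(\gamma_0,\gamma_1)$ and $A_z=A^z(\tau-)$. By Theorem~\ref{thm:cost}, $\Lambda^\dagger(\tau-)\to\gamma$ and $\Pr(\cS\mid\text{data})\to1$ in probability. Below, $T$ denotes $\tilde T(Z)$.

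\emph{Step 1: the Kaplan--Meier estimator.} Let $J_z$ be the number of units in arm $z$ that are known to survive past $\tau$. Sums and products over $r$ run over the dropouts in that arm. The fraction $J_z/I$ is the product of the fractions that remain at each successive death or dropout. Therefore
\begin{equation}\label{eq:KM}
\hat S_z(\tau)=\frac{J_z}{I}\prod_r\frac{n_r}{n_r-1}.
\end{equation}
We have $n_r\ge J_z$ and $J_z/I\to se^{-\gamma_z}>0$. The Glivenko--Cantelli theorem and the law of large numbers give $\sum_r n_r^{-1}\to\gamma_z$ and $I\sum_r n_r^{-2}\to v_z$ for a finite constant $v_z$. In particular, $\hat S_z(\tau)\to s$.

\emph{Step 2: the auxiliary noise.} By \eqref{eq:KM},
\[
\frac{J_ze^{A_z}}{I}=\hat S_z(\tau)\exp\Bigl\{\sum_r\frac{\xi_r-1}{n_r}+O_P(I^{-1})\Bigr\}.
\]
Given the data, Lyapunov's theorem shows that $\sqrt I\{J_ze^{A_z}/I-\hat S_z(\tau)\}$ is asymptotically $N(0,s^2v_z)$, independently in the two arms.

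Now condition also on the $\xi_r$ and $B_r$, which determine $\cS$. On $\cS$, dropouts have $\psi_k=0$, while each of the $J_z$ survivors has $U_k=A_z+\zeta_k$. So the sum of the $\psi_k$ in arm $z$ is
\[
e^{\Lambda^\dagger(\tau-)}\times\mathrm{Binomial}\bigl(J_z,\ e^{A_z-\Lambda^\dagger(\tau-)}\bigr),
\]
independently in the two arms. Its mean is $J_ze^{A_z}$. Its variance divided by $I$ tends to $s(e^\gamma-e^{\gamma_z})$, and its summands are bounded. Combining the two stages, the conditional law of $T-W$ given the data converges in probability to $N(0,v)$, where
\[
v=\sum_{z=0}^1\{s^2v_z+s(e^\gamma-e^{\gamma_z})\}.
\]

\emph{Step 3: the law of $W$.} Put $d_i=\tilde\psi_{i1}-\tilde\psi_{i2}$, so that $T=I^{-1/2}\sum_id_iV_i$. By Theorem~\ref{thm:exact}(a), the $V_i$ are independent of the $d_i$, and
\[
I^{-1}\sum_id_i^2\to\sigma_1^2=2se^\gamma-2\Pr(S_{i1}>\tau,\ S_{i2}>\tau).
\]
Hence $T$ converges in law to $N(0,\sigma_1^2)$. The denominator of $\tilde e_\lambda$ is $\prod_i\cosh(\lambda d_i/\sqrt I)$, which tends to $e^{\lambda^2\sigma_1^2/2}$. By Step 2, the characteristic function of $T$ at $u$ equals $e^{-u^2v/2}$ times that of $W$, plus $o(1)$. So $W$ converges in law to $N(0,\sigma^2)$ with $\sigma^2=\sigma_1^2-v$.

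\emph{Step 4: the e-value.} Let $G=\exp(\lambda W-\lambda^2\sigma^2/2)$. Write $\bar e_\lambda=e^{\lambda W}E(e_\lambda e^{-\lambda W}\mid\text{data})$. By Steps 2 and 3, the conditional law of $e_\lambda e^{-\lambda W}$ converges to a lognormal law with mean $e^{\lambda^2(v-\sigma_1^2)/2}=e^{-\lambda^2\sigma^2/2}$. Truncating the integrand and using tightness of $W$, we obtain $(G-\bar e_\lambda)_+\to0$ in probability.

For the other direction, fix a constant $c$. Then
\[
E(\bar e_\lambda-G)_+\le E\bar e_\lambda-E\min(G,c)+E\{\min(G,c)-\bar e_\lambda\}_+\le1-E\min(G,c)+o(1).
\]
The limit law of $G$ has mean one, so the right side is arbitrarily small for large $c$ and $I$. This proves \eqref{eq:LR}. Both sides are functions of the observed data, so the relation persists under contiguous alternatives. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:informative}}

(a) Fix $\{i,j\}\in M$ and condition on the product $V_iV_j$. The four units then form two fixed couples, each with one treated unit and one control. The couples are $(i1,j2)$ and $(i2,j1)$ if $V_i=V_j$, and they are $(i1,j1)$ and $(i2,j2)$ otherwise. Changing the sign of $V_i$ reverses the roles within both couples.

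For a couple $(k,l)$, let $D_{kl}=\min(D_k,D_l)$. This is the minimum of one treated and one control time, so its law does not depend on which member is treated. The two couples' minima are thus jointly independent of $V_i$. The event $\{l\prec k,\ Y_l\le\tau\}$ is
\[
\{S_l<S_k,\ \ S_l\le\min(\tau,c_k,c_l,D_{kl})\}.
\]
Under $H_0(\tau)$, this event and the value of $S_l$ on it depend only on $\cF$ and $D_{kl}$. Hence $h_{ij}=V_iQ_{ij}$, where $Q_{ij}$ is a function of $\cF$, $V_iV_j$ and the two minima.

Given these quantities, $V_i$ is fair under randomization and has odds in $[\Gamma^{-2},\Gamma^2]$ under \eqref{eq:gamma}. These bounds persist when we condition only on $|h_{ij}|$. Different edges of $M$ involve disjoint pairs and are independent. This proves (a).

(b) The limit resembles those for random permanents (Rempa{\l}a and Weso{\l}owski, 2008); we give a direct proof. Let $O_i$ be the observed data of pair $i$, with the treated unit listed first. The $O_i$ are i.i.d., and $h_{ij}$ is a bounded symmetric function of $(O_i,O_j)$ with mean zero. Put $g_i=E(h_{ij}\mid O_i)$ and $\sigma_w^2=Eg_i^2$.

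The sum of $h(k,l)$ over all treated $k$ and controls $l$ is $I^{3/2}W_w$, because tied deaths cancel. The $I$ within-pair terms are negligible. The variables $h_{ij}-g_i-g_j$ are bounded and uncorrelated, so
\[
W_w=I^{-1/2}\sum_ig_i+o_P(1).
\]
Thus $W_w$ is asymptotically $N(0,\sigma_w^2)$, and
\[
G:=\prod_i(1+\lambda g_i/\sqrt I)=\exp(\lambda W_w-\lambda^2\sigma_w^2/2)+o_P(1).
\]
It suffices to show that $E(\bar f-G)^2\to0$. By independence,
\[
EG^2=(1+\lambda^2\sigma_w^2/I)^I,\qquad
E(\bar fG)=\{1+2\lambda^2\sigma_w^2/I+O(I^{-3/2})\}^{I/2}.
\]
Both tend to $e^{\lambda^2\sigma_w^2}$.

Next, $E\bar f^2=E(f_Mf_{M'})$ for two independent uniform matchings. Fix $M$ and $M'$. Their union is a multigraph with $I$ edges in which every vertex has degree two. Expand $f_Mf_{M'}$ over subsets of these edges. The expectation of each term factors over its connected components. Call the expectation contributed by a component its weight. Then $E(f_Mf_{M'}\mid M,M')$ is at most the exponential of the sum of the absolute weights of all connected edge sets. These sets are of four kinds.
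\begin{itemize}
\item A single edge has weight zero.
\item A path with two edges and three vertices has weight $\lambda^2\sigma_w^2/I$. There are at most $I$ such paths.
\item A doubled edge has weight at most $\lambda^2b^2/I$. Let $n_2$ be the number of doubled edges.
\item For $n\ge3$, there are at most $2I$ paths and cycles with $n$ edges. Each has absolute weight at most $(|\lambda|b/\sqrt I)^n$.
\end{itemize}
Therefore
\[
E(f_Mf_{M'}\mid M,M')\le\exp\{\lambda^2\sigma_w^2+\lambda^2b^2n_2/I+O(I^{-1/2})\},
\]
uniformly in the matchings. Since $n_2\le I/2$ and $En_2=I/\{2(I-1)\}\le1$, bounded convergence gives $\limsup E\bar f^2\le e^{\lambda^2\sigma_w^2}$. Hence $E(\bar f-G)^2\to0$. The statement under contiguous alternatives follows as before. \hfill$\square$

\end{document}
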